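\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\ip}{\int_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\begin{center}
{\Large\bf Deeper bound states of quark--antiquark matter\\ from pairing in the NJL model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cold matter with equal numbers of quarks and antiquarks (meso-matter) is investigated in the SU(3) Nambu--Jona-Lasinio model with scalar, vector and flavour--mixing interactions. Mishustin, Satarov, St\"ocker and Greiner described it by filled Fermi seas and found a maximum binding energy of about 180 MeV per $q\bar q$ pair. We show that quark--antiquark pairing lowers the energy at every flavour composition and at every density within the cutoff. With the same Lagrangian and parameters we construct self-consistent states, with sharp quark and antiquark numbers, which are bound by more than 260 MeV per pair. Purely light and purely strange matter are bound by more than 200 MeV, instead of about 130 MeV. In the chiral limit without flavour mixing we also find exact time--periodic mean--field solutions at zero pressure. With the pair number defined as an adiabatic invariant, they are bound by more than half of the vacuum mass of a pair, even arbitrarily close to the critical coupling. Finally, the most bound unpaired state is shown to have an exponentially growing mode.
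\end{abstract}

\section{Introduction}

Matter created in a relativistic nuclear collision expands quickly, and it may contain many more quark--antiquark pairs than chemical equilibrium would allow. It is therefore natural to ask how low the energy of such matter can be when the numbers of quarks and of antiquarks are both prescribed.

This question was studied within the Nambu--Jona-Lasinio (NJL) model \cite{NJL} by Mishustin, Satarov, St\"ocker and Greiner \cite{M99,M00}. They found that symmetric $q\bar q$ matter is bound for every strangeness fraction $r_s$. The binding energy per pair is about 130 MeV at $r_s=0$ and $r_s=1$, and it reaches about 180 MeV near $r_s=0.7$. These results were taken up again in Ref.~\cite{M05}, and we know of no later calculation that raises them. Work on self-bound NJL matter has concentrated on the baryon--rich case \cite{BO}, including diquark pairing \cite{Bub,YG} and nonuniform condensates \cite{BC}.

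In Refs.~\cite{M99,M00} quarks and antiquarks fill two Fermi spheres of equal radius. They also attract each other, through the same interaction that breaks chiral symmetry. An electron--hole gas in this situation forms a paired state of the BCS type, as shown by Keldysh and Kopaev \cite{KK} and by Comte and Nozi\`eres \cite{CN}. We borrow this idea. Its closest relative in QCD is pion condensation at finite isospin density \cite{SS}. There the pairs carry a conserved charge, whereas in meso-matter all net charges vanish.

For the time--dependent problem we use Anderson's pseudospins \cite{And} and the elliptic ansatz of Barankov, Levitov and Spivak \cite{BLS}. Instabilities of inverted populations in the BCS model were analysed by Yuzbashyan \cite{Yuz}. Time--periodic chiral condensates are known in 1+1 dimensions \cite{DHN,Thi}. The new results of the present work are the bounds on the binding energy, the existence of oscillating matter at zero pressure, and the instability criterion for three--flavour meso-matter.

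Section II defines the paired states and gives their energy. In Sect.~III we show that they lie below the Fermi seas, and in Sect.~IV we bound the gain for the standard parameters. Exact periodic solutions are obtained in Sect.~V. Stability is discussed in Sect.~VI, and Sect.~VII contains the conclusions.

\section{Formulation of the model}

The Lagrangian is that of Ref.~\cite{M00},
\begin{align}
\mathcal L={}&\bar\psi(i\gamma^\mu\partial_\mu-\hat m_0)\psi
+G_S\sum_{j=0}^8\Big[\big(\bar\psi\tfrac{\lambda_j}{2}\psi\big)^2+\big(\bar\psi i\gamma_5\tfrac{\lambda_j}{2}\psi\big)^2\Big]\nonumber\\
&-G_V\sum_{j=0}^8\Big[\big(\bar\psi\gamma_\mu\tfrac{\lambda_j}{2}\psi\big)^2+\big(\bar\psi\gamma_\mu\gamma_5\tfrac{\lambda_j}{2}\psi\big)^2\Big]\nonumber\\
&-K\big[{\det}_f\,\bar\psi(1-\gamma_5)\psi+{\det}_f\,\bar\psi(1+\gamma_5)\psi\big].
\end{align}
Its standard parameters \cite{RKH,M00} are
\begin{gather}
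m_{0u}=m_{0d}=5.5~{\rm MeV},\quad m_{0s}=140.7~{\rm MeV},\quad \Lambda=602.3~{\rm MeV},\nonumber\\
G_S=20.23~{\rm GeV}^{-2},\quad G_V=10.12~{\rm GeV}^{-2},\quad K=155.9~{\rm GeV}^{-5}.\label{par}
\end{gather}
Only modes with $p<\Lambda$ are kept. Including the spin--colour degeneracy, we write
\[
\ip\equiv\frac{3}{\pi^2}\int_0^\Lambda p^2\,dp,\qquad \rho_\Lambda=\ip 1=\frac{\Lambda^3}{\pi^2}.
\]
The general statements below assume $G_V\ge0$ and
\begin{equation}
0\le 4K\rho_\Lambda<G_S.\label{cvx}
\end{equation}
For the set (\ref{par}), $4K\rho_\Lambda=13.8$ GeV$^{-2}$.

As in Refs.~\cite{M99,M00}, we consider uniform matter in the Hartree approximation. Each colour--singlet bilinear in the interaction is thus replaced by its average over the volume $V$, and $V\to\infty$. Take an isotropic, flavour--diagonal Slater determinant with zero net quark densities. Only its scalar, pseudoscalar and axial charge densities $\sigma_f,\eta_f,A_f$ can be nonzero, and its interaction energy density is
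\begin{equation}
\sum_f\Big[-\frac{G_S}{2}(\sigma_f^2+\eta_f^2)+\frac{G_V}{2}A_f^2\Big]+2K\,{\rm Re}\prod_f(\sigma_f+i\eta_f).\label{int}
\end{equation}

For given momentum, colour, flavour and helicity $\lambda=\pm1$, the Dirac Hamiltonian with constituent mass $m$ is a $2\times2$ matrix. In a suitable basis it equals $m\tau_1+p\tau_3$, and the three densities are represented by $\tau_1$, $\lambda\tau_2$ and $\lambda\tau_3$. The levels are $\pm E$ with $E=\sqrt{p^2+m^2}$. We put one fermion into each such doublet. Raising it to the upper level creates one quark and one antiquark, so that $N_f=\bar N_f$ identically. Flavour indices are omitted where no confusion can arise.

The state of a doublet is described by the unit vector $\mathbf S=\langle\boldsymbol\tau\rangle$,
\begin{equation}
\mathbf S=(2n-1)\frac{(m,0,p)}{E}+{\rm Re}(w_\lambda e^{i\alpha})\frac{(p,0,-m)}{E}+{\rm Im}(w_\lambda e^{i\alpha})\,(0,1,0).\label{spin}
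\end{equation}
Here $n(p)\in[0,1]$ is the occupation number of quarks and of antiquarks, and $\alpha$ is one common phase for each flavour. The pair amplitudes $w_\pm(p)$ have modulus $s=2\sqrt{n(1-n)}$. The density of pairs is $\rho_f=\ip n_f$. The states of Ref.~\cite{M00} correspond to $n=\theta(p_F-p)$ and $s=0$.

Equation (\ref{spin}) gives $\sigma=-\phi+{\rm Re}(Z_Se^{i\alpha})$, $\eta={\rm Im}(Z_Pe^{i\alpha})$ and $A=-{\rm Re}(Z_Ae^{i\alpha})$, where
\begin{gather}
\phi=\ip(1-2n)\frac mE,\qquad Z_S=\ip\frac pE\,\frac{w_++w_-}{2},\nonumber\\
Z_P=\ip\frac{w_+-w_-}{2},\qquad Z_A=\ip\frac mE\,\frac{w_+-w_-}{2}.
\end{gather}
Let us average the energy over $\alpha_u,\alpha_d,\alpha_s$ independently. The determinant in Eq.~(\ref{int}) is linear in each flavour, so its average contains only the $\phi_f$. Adding the free Hamiltonian $m_0\tau_1+p\tau_3$, we obtain
\begin{align}
e&=e_0+\sum_f\Big[\ip(2n_f-1)E_f+(m_f-m_{0f})\phi_f\Big]-\cV(\phi)-\sum_f\Gamma_f,\label{en}\\
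\cV(\phi)&=\frac{G_S}{2}\sum_f\phi_f^2+2K\phi_u\phi_d\phi_s,\\
\Gamma&=\frac{G_S}{4}\big(|Z_S|^2+|Z_P|^2\big)-\frac{G_V}{4}|Z_A|^2.\label{gam}
\end{align}
The constant $e_0$ makes the vacuum energy zero. We admit only self-consistent states, whose masses obey the gap equations
\begin{equation}
m_f=m_{0f}+G_S\phi_f+2K\prod_{f'\ne f}\phi_{f'}.\label{gap}
\end{equation}
Quarks and antiquarks are therefore counted in the actual mean field of the state, as in Ref.~\cite{M00}. For $s=0$, Eqs.~(\ref{en}) and (\ref{gap}) reduce to the equations of that paper.

The averaged energy is attainable with sharp particle numbers. Indeed, a shift of $\alpha_f$ is generated by $N_f$. The averaged density matrix is thus a mixture of the projections of the state (\ref{spin}) on definite $(N_u,N_d,N_s)$. Both $N_f/V$ and the number--conserving part of the scalar density are averages of independent bounded variables, with variances $O(1/V)$. By Chebyshev's inequality, the projections in which their means differ from $\rho_f$ or $-\phi_f$ by more than $O(V^{-1/4})$ have vanishing total weight. The energy density is bounded, so one of the remaining projections has energy density at most $e+o(1)$. This state has sharp $N_f=\bar N_f$ and satisfies Eq.~(\ref{gap}) as $V\to\infty$.

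With $M_f$ denoting the vacuum constituent masses, the binding energy per pair and the strangeness fraction are
\begin{equation}
b=\frac{2\sum_fM_f\rho_f-e}{\rho},\qquad r_s=\frac{\rho_s}{\rho},\qquad \rho=\sum_f\rho_f.
\end{equation}

\section{Paired quark--antiquark matter}

First we show how to bound the energy without solving the gap equations. By Eq.~(\ref{cvx}), the Hessian of $\cV(x)$ is strictly diagonally dominant on the cube $|x_f|\le\rho_\Lambda$. Hence $\cV$ is strictly convex there, and
\begin{equation}
U(m)=\max_{|x_f|\le\rho_\Lambda}\big[(m-m_0)\cdot x-\cV(x)\big]
\end{equation}
has a unique maximizer $x(m)=\nabla U(m)$. Define
\begin{equation}
\cB(m)=e_0+U(m)-\sum_f\ip E_f,\qquad F(m;n)=\cB(m)+2\sum_f\ip n_fE_f.
\end{equation}
The function $\cB$ is the usual vacuum effective potential. Its minimum is $\cB(M)=0$. At any solution of Eq.~(\ref{gap}) one has $x(m)=\phi$, and therefore
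\begin{equation}
e=F(m;n)-\sum_f\Gamma_f.\label{eF}
\end{equation}

For fixed occupation numbers, $\partial F/\partial m_f=x_f(m)-\phi_f$ with $|\phi_f|<\rho_\Lambda$. Consider the box
\begin{equation}
|m_f-m_{0f}|\le G_S\rho_\Lambda+2K\rho_\Lambda^2.\label{box}
\end{equation}
If $m_f$ lies outside this range, then $x_f=\pm\rho_\Lambda$ and $F$ increases outwards. So $F$ has a global minimum at some $m^*$ in the box. There $x(m^*)=\phi$ lies in the interior of the cube, which implies Eq.~(\ref{gap}). Thus \emph{for arbitrary occupation numbers there is a self-consistent solution $m^*$ such that}
\begin{equation}
F(m^*;n)\le F(\tilde m;n)\quad\text{for all trial masses }\tilde m.\label{var}
\end{equation}

Now take any unpaired state, with masses $\tilde m$ and energy density $e_F$, in which some flavour has $0<p_F<\Lambda$. For this flavour put $y=(p^3-p_F^3)/\pi^2$, so that $\ip=\int dy$. In a fixed shell $|y|<y_0$ lying strictly inside $0<p<\Lambda$, replace the step by
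\[
n=\frac12\Big(1-\frac{y}{\sqrt{y^2+\delta^2}}\Big),\qquad w_+=w_-=s=\frac{\delta}{\sqrt{y^2+\delta^2}}.
\]
The change of $n$ is odd in $y$, so all densities $\rho_f$ are preserved. At the masses $\tilde m$ one has $|E(p)-E(p_F)|\le C|y|$ in the shell, for some constant $C$. With $\ell={\rm arsinh}(y_0/\delta)$, the increase of $F(\tilde m;n)$ is then at most
\[
2C\int_0^{y_0}y\Big(1-\frac{y}{\sqrt{y^2+\delta^2}}\Big)dy
\le C\int_0^{y_0}\frac{\delta^2\,dy}{\sqrt{y^2+\delta^2}}=C\delta^2\ell.
\]
For all masses in the box (\ref{box}), $p/E$ exceeds some $v>0$ in the shell. Hence $Z_S\ge2v\delta\ell$, while $Z_P=Z_A=0$. Equations (\ref{eF}) and (\ref{var}) give
\begin{equation}
e\le e_F+\delta^2\ell\,(C-G_Sv^2\ell).
\end{equation}
Since $\ell\to\infty$ as $\delta\to0$, the last term is negative for small $\delta$. We conclude that \emph{every such unpaired state lies strictly above a self-consistent paired state with the same densities of all flavours}. This holds for all bare masses, all $G_V$ and all couplings obeying Eq.~(\ref{cvx}).

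A larger gain is obtained in practice from pseudoscalar pairing, $w_+=-w_-=s$. Put
\[
X=\ip s,\qquad q=X\Big/\ip\frac sp.
\]
Then $Z_S=0$ and $Z_P=X$. The ratio $|m|/E$ is a concave function of $1/p$, so Jensen's inequality gives $|Z_A|\le X|m|/\sqrt{m^2+q^2}$. Our basic estimate follows:
\begin{equation}
e\le F(\tilde m;n)-\frac14\sum_f\Big(G_S-G_V\frac{m_f^{*2}}{m_f^{*2}+q_f^2}\Big)X_f^2.\label{upper}
\end{equation}

Apart from the $G_V$ term, no choice of $w_\pm$ does better. The identity $|w_++w_-|^2+|w_+-w_-|^2=4s^2$ and Minkowski's inequality give $|Z_S|^2+|Z_P|^2\le X^2$. Every self-consistent state of the form (\ref{spin}) therefore obeys
\begin{equation}
e\ge F(m;n)-\frac{G_S}{4}\sum_fX_f^2.\label{lower}
\end{equation}
For $G_V=0$ this solves the minimization over our class of states. Write $-G_SX^2/4=\min_\Delta(\Delta^2/G_S-\Delta X)$ and minimize over $n(p)$ at each momentum. With $\xi_f=E_f-\mu_f$, the result is
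\begin{equation}
\min\Big(e-2\sum_f\mu_f\rho_f\Big)=\min_{m,\Delta}\Big\{\cB(m)+\sum_f\Big[\frac{\Delta_f^2}{G_S}-\ip\Big(\sqrt{\xi_f^2+\Delta_f^2}-\xi_f\Big)\Big]\Big\}.
\end{equation}
For $G_V>0$ the right-hand side is a lower bound.

\section{Systematics of binding energies}

We now evaluate Eq.~(\ref{upper}) for the parameters (\ref{par}), with the vector and flavour--mixing terms included. Unless stated otherwise, quantities in this section are in powers of GeV.

The vacuum is taken from the literature \cite{RKH,BO}: $M_{u,d}=367.6$ MeV, $M_s=549.5$ MeV and $\cB(m_0)=291.7$ MeV/fm$^3$. To allow for the rounding of the couplings in Eq.~(\ref{par}), we use the slightly less favourable values
\[
M_{u,d}=0.3674,\qquad M_s=0.5493,\qquad \cB(m_0)=2.242\times10^{-3}.
\]

Divide the range $p<\Lambda$ into six shells of width $h=\Lambda/6$, and take $n$ constant in each. Then all integrals become short sums. Shell $i$ contributes $\rho_1g_i$ to $\ip1$ and $(3\rho_1/2h)(2i-1)$ to $\ip p^{-1}$, where
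\[
g_i=i^3-(i-1)^3,\qquad \rho_1=h^3/\pi^2=1.02491\times10^{-4}.
\]
Its mean momentum is $\bar p_i=3h[i^4-(i-1)^4]/(4g_i)$. Since $E(p)$ is convex, its shell average does not exceed the value $\bar E_i$ at $\bar p_i$ of the chord across the shell. Table 1 lists $\bar E_i$ for the bare masses, together with three occupation profiles.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
$i$&1&2&3&4&5&6\\ \hline
$g_i$&1&7&19&37&61&91\\
$\bar E_i$ for $u,d$ (MeV)&76.8&161.5&257.7&356.2&455.5&555.2\\
$\bar E_i$ for $s$ (MeV)&164.9&216.8&294.6&383.4&477.0&572.9\\ \hline
$n_i$, light profile L1&0.90&0.80&0.50&0.20&0.10&0.04\\
$n_i$, light profile L2&0.90&0.80&0.40&0.14&0.06&0.03\\
$n_i$, strange profile S&0.90&0.90&0.80&0.64&0.36&0.20
\end{tabular}

\medskip
\begin{tabular}{l|cccc}
&$\sum g_in_i$&$2\sum g_in_i\bar E_i$&$X/\rho_1$&$q$\\ \hline
L1&33.14&21.72&127.06&0.364\\
L2&25.67&15.92&110.51&0.355\\
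S&86.24&71.95&186.88&0.409
\end{tabular}
\caption{Occupation profiles and their sums for one flavour. Energies are rounded up, $X$ and $q$ down.}
\end{table}

We consider three states. In state 1 both light flavours have profile L1 and $n_s=0$. In state 2 both light flavours have profile L2 and the strange flavour has profile S. In state 3 only the strange flavour is occupied, with profile S.

In each case the trial masses of the occupied flavours are the bare ones. To evaluate $\cB(\tilde m)$ we specify a point $x$ of the cube and use
\begin{gather*}
\tilde m=m_0+\nabla\cV(x),\qquad U(\tilde m)=\frac{G_S}{2}\sum_fx_f^2+4Kx_ux_dx_s,\\
\ip E=\frac{3}{8\pi^2}\Big[\Lambda(2\Lambda^2+m^2)\sqrt{\Lambda^2+m^2}-m^4\,{\rm arsinh}\frac\Lambda m\Big].
\end{gather*}
For state 2 we take $x=0$, so that $\tilde m=m_0$ and $U=0$.

For state 1 we take $x=(0,0,0.016)$. Then $\tilde m_s=0.46438$ and $U=2.5894\times10^{-3}$, while $\sum_f\ip E_f$ exceeds its value at $m_0$ by $3.9609\times10^{-3}$. Hence $\cB\le0.871\times10^{-3}$.

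For state 3 we take $x_u=x_d=0.008$ and $x_s=-2Kx_u^2/G_S$. Then $\tilde m_s=m_{0s}$, $\tilde m_{u,d}=0.16488$ and $U=1.2652\times10^{-3}$. The sum $\sum_f\ip E_f$ increases by $1.3985\times10^{-3}$, so $\cB\le2.109\times10^{-3}$.

It remains to bound the true masses $m_f^*$ in the $G_V$ term of Eq.~(\ref{upper}). The following estimates hold for every solution of the gap equations. Write $\phi_f=m_f\chi_f$ with $\chi_f=\ip(1-2n_f)/E_f$, and let $m_l=\max(|m_u|,|m_d|)$.

For the light profiles, the positive part of $1-2n$ contributes more to $\ip|1-2n|/p$ than the negative part. Thus $|\chi|\le\bar\chi\equiv\ip(1-2n)_+/p$. One finds $\bar\chi\le0.0330$ for L1 and $\bar\chi\le0.0373$ for L2. Equation (\ref{gap}) gives
\begin{equation}
m_l\le m_{0u}+(G_S+2K|\phi_s|)\,\bar\chi\,m_l.\label{ml}
\end{equation}
For profile S, the same argument gives $|\phi_s|\le\ip(1-2n_s)_+=71.68\rho_1$, so that $G_S+2K|\phi_s|\le22.53$. Moreover, $1-2n_s$ changes from negative to positive at $p=4h$, and $1/E$ decreases with $p$. It follows that $\chi_s\le(\rho_\Lambda-2\rho_s)/4h\le0.01111$. The strange gap equation then yields
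\begin{equation}
|m_s|\le\frac{m_{0s}+2K|\phi_u\phi_d|}{0.775}.\label{ms}
\end{equation}

In state 1, $|\phi_s|\le\rho_\Lambda$ gives $G_S+2K|\phi_s|\le27.14$, and Eq.~(\ref{ml}) gives $m_l\le0.053$.

In state 2, Eq.~(\ref{ml}) gives $m_l\le0.035$. Hence $2K|\phi_u\phi_d|\le0.0006$, and Eq.~(\ref{ms}) gives $|m_s|\le0.183$.

In state 3, $m_l\le m_{0u}+22.53\,m_l\ip(p^2+m_l^2)^{-1/2}$. The vacuum mass $M_u$ obeys this relation as an equality, with the larger coupling $G_S+2K\phi_s^{\rm vac}\simeq25.6$. Therefore $m_l\le M_u$ and $2K|\phi_u\phi_d|\le2K(\phi_u^{\rm vac})^2<0.063$, where $\phi_u^{\rm vac}=0.01416$. Equation (\ref{ms}) gives $|m_s|\le0.263$.

Inserting these bounds in Eq.~(\ref{upper}), we arrive at Table 2.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|ccccc|c|c}
&$r_s$&$\rho$&$2\sum M_f\rho_f$&$\cB$&$2\sum\ip nE$&$\sum\Gamma_f$&$b$ exceeds&$b$ in \cite{M00}\\ \hline
1&0&66.28&48.70&8.50&43.44&16.56&200&127\\
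2&0.63&137.58&132.46&21.88&103.79&29.19&261&$\simeq180$\\
3&1&86.24&94.74&20.58&71.95&15.45&204&135
\end{tabular}
\caption{Contributions to Eq.~(\ref{upper}). Densities are in units of $\rho_1$, energy densities in $\rho_1\times$GeV, and $b$ in MeV. In the last column, the middle entry is the maximum over $r_s$. The other two follow from the energies per particle, 304 and 482 MeV, given in Ref.~\cite{M00}.}
\end{table}

For state 2 the table gives $b\ge(132.46-21.88-103.79+29.19)/137.58$ GeV. Our main result is therefore
\begin{equation}
b>260~{\rm MeV}\quad\text{at}\quad r_s\simeq0.63.\label{main}
\end{equation}
Even the two pure compositions exceed the previous maximum. If macroscopic regions of states 1--3 are allowed to coexist, the bulk binding energy exceeds 200 MeV for every overall value of $r_s$.

As a check, one may use sharp Fermi seas with the same three sets of trial masses, and equate their pressure to $\cB(\tilde m)$. This reproduces 304 and 482 MeV per particle at $r_s=0$ and 1, and gives $b\simeq185$ MeV near $r_s=2/3$. The gain in Table 2 is thus due to pairing.

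One should also verify that dense matter is favoured over a dilute gas of pairs. Consider states of our class with $b\ge0$ and $\rho\to0$. Since $X_f^2\le4\rho_\Lambda\rho_f$, Eq.~(\ref{lower}) gives $\cB(m)=O(\rho)$, and so $m\to M$. At the vacuum masses, for any $\beta>0$, the Cauchy--Schwarz inequality gives
\[
\frac{G_S}{4}X^2\le2I\ip n\,(E-M+\beta),\qquad I=\frac{G_S}{2}\ip\frac1{E-M+\beta}.
\]
For all flavours $E-M\ge p^2/d$ with $d=1.365$. At $\beta=0.1$ this implies
\[
I\le\frac{3G_Sd}{2\pi^2}\Big[\Lambda-\sqrt{\beta d}\,\arctan\frac{\Lambda}{\sqrt{\beta d}}\Big]<0.95.
\]
Equation (\ref{lower}) now gives $e\ge2\sum_f(M_f-\beta)\rho_f-o(\rho)$, that is, $\limsup b\le200$ MeV. All three states of Table 2 exceed this limit. At their compositions, the strongest binding within our class occurs at densities bounded away from zero.

\section{Oscillating meso-matter in the chiral limit}

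The states considered so far are variational. They are not static solutions of the time--dependent Hartree equations, because the NJL interaction does not conserve the number of pairs. We now show that deeply bound paired matter also exists as an exact solution of these equations, with no phase averaging.

In this section $m_{0f}=K=0$, so each flavour can be treated separately. The coupling is assumed to be supercritical, $G_S\ip p^{-1}>1$, with a vacuum mass $0<M\le2\Lambda$. We denote by $B>0$ the energy density per flavour of the empty massless state.

If $\mathbf S(p,t)$ is the same for both helicities, then $\eta=A=0$ and $G_V$ drops out. The equations of motion and the conserved energy are
\begin{equation}
\dot{\mathbf S}=2(m,0,p)\times\mathbf S,\qquad m=-G_S\ip S_1,\qquad e=B+\ip p\,(1+S_3)-\frac{m^2}{2G_S}.\label{bloch}
\end{equation}
Adapting the ansatz of Ref.~\cite{BLS}, we introduce two constants $c,D$ and set
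\begin{gather}
\mathbf S=-\frac{1}{\sqrt Q}\Big(pm,\,-\frac{\dot m}2,\,p^2+c-\frac{m^2}2\Big),\qquad Q=(p^2+c)^2+D,\\
\ddot m=4cm-2m^3,\qquad \dot m^2=4D+4cm^2-m^4.
\end{gather}
Substitution shows that $|\mathbf S|=1$ and that the first of Eqs.~(\ref{bloch}) holds. The other two become
\begin{equation}
G_S\ip\frac{p}{\sqrt Q}=1,\qquad e=B+\ip p\Big(1-\frac{p^2+c}{\sqrt Q}\Big).\label{sc}
\end{equation}

Let $\omega$ be the angular frequency of $m(t)$. Put $n=(1+S_3)/2$, and let $\gamma$ be the azimuth of $(S_1,S_2)$. These variables are canonically conjugate: $\dot\gamma=\delta e/\delta n$ and $\dot n=-\delta e/\delta\gamma$. We define the pair density of a periodic solution by its action,
\begin{equation}
\cN=\ip\frac1{2\pi}\oint n\,d\gamma,\qquad \dot\gamma=\frac p2\,\frac{4D+m^4}{p^2m^2+\dot m^2/4}.\label{act}
\end{equation}
This adiabatic invariant is the quantity that counts quanta in semiclassical quantization \cite{DHN}. For $D>0$ the angle $\gamma$ grows monotonically by $2\pi$ per period. Then $\cN$ is the density of massless pairs averaged over their phase. It tends to the Fermi--sea value $p_F^3/\pi^2$ as $D\to0$ at $c=-p_F^2$.

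Varying a periodic solution and using the canonical equations, we find
\begin{equation}
de=\ip\overline{\dot\gamma\,dn-\dot n\,d\gamma}=\omega\,d\cN,\label{law}
\end{equation}
where the bar denotes the average over a period. So $\omega$ is the chemical potential of a pair, and the pressure is $P=\omega\cN-e$. To locate a zero of $P$, we follow the solutions upwards from the vacuum. Below, AGM is the arithmetic--geometric mean, in terms of which the elliptic period integrals are expressed.

For $D<0$ write $Q=(p^2+\kappa_1^2)(p^2+\kappa_2^2)$ with $\kappa_1<\kappa_2$. The mass oscillates between $\kappa_2-\kappa_1$ and $\kappa_2+\kappa_1$, and
\[
\omega=2\,{\rm AGM}(\kappa_2+\kappa_1,\kappa_2-\kappa_1)\le2\kappa_2.
\]
The vacuum corresponds to $\kappa_1=0$, $\kappa_2=M$, where $e=\cN=0$. By the first of Eqs.~(\ref{sc}), $\kappa_2$ decreases as $\kappa_1$ grows, until they meet at a value $\kappa>0$. Thus $\omega<2M$ on this branch. Further, $(p^2+c)/\sqrt Q=(\zeta+\zeta^{-1})/2$, where $\zeta^2=(p^2+\kappa_2^2)/(p^2+\kappa_1^2)$ decreases to 1. Hence $e$ increases from 0 to $B$. The action at the end of the branch therefore satisfies
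\begin{equation}
\cN_0=\int_0^B\frac{de}{\omega}>\frac{B}{2M}.\label{lobe}
\end{equation}

The limiting orbit is $m=2\kappa/\cosh2\kappa t$. For small $D>0$ the mass changes sign, and one period covers both this orbit and its image under $m\to-m$. The two have equal action, so the branch $D>0$ starts at $e=B$, $\cN=2\cN_0$. These limits may be taken under the momentum integral. Indeed, $n\,d\gamma$ is smooth except at $S_3=1$, which the limiting orbits avoid for $p>0$. Also, by Eq.~(\ref{act}), the total variation of $\gamma$ per period never exceeds $2\pi$.

For each $c$ in the range $-\Lambda^2\le c<\kappa^2$, the first of Eqs.~(\ref{sc}) has a unique solution $D>0$. This solution is the minimizer in
\[
\Psi(c)=\min_{D\ge0}\Big\{\frac{D}{2G_S}-\ip p\,\big(\sqrt Q-p^2-c\big)\Big\}.
\]
As a minimum of concave functions of $c$, $\Psi$ is concave, and $\Psi'(c)=e-B$. Therefore $e$ does not decrease when $c$ is lowered. By Eq.~(\ref{law}) the same is true of $\cN$.

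The frequency on this branch is $\omega=2\,{\rm AGM}(k,r)$, where $r^2=\sqrt{c^2+D}$ and $k^2=(r^2-c)/2$. It tends to zero as $c\to\kappa^2$, and it exceeds $2\Lambda\ge M$ at $c=-\Lambda^2$. Let us lower $c$ from $\kappa^2$ until $\omega$ first equals $M$. Along the way,
\[
d(e-M\cN)=(\omega-M)\,d\cN\le0.
\]
The initial value $B-2M\cN_0$ is negative by Eq.~(\ref{lobe}). At the final point, therefore, $P=M\cN-e>0$, whereas initially $P=-B<0$. By continuity, \emph{for every $0<M\le2\Lambda$ there is an exact periodic solution with}
\begin{equation}
P=0,\qquad \frac e{\cN}=\omega<M,\qquad 2M-\frac e{\cN}>M.\label{osc}
\end{equation}

For comparison, massless Fermi seas have an energy per pair of at least $2(2\pi^2B)^{1/4}$. At $M=350$ MeV and $\Lambda=600$ MeV they are bound by about 120 MeV, while Eq.~(\ref{osc}) gives more than 350 MeV. Near the critical coupling $B\simeq(3/8\pi^2)M^4\ln(\Lambda/M)$, and they are not bound at all. Note that at large amplitude $\cN$ differs from the pair density of Sect.~II. Equations (\ref{main}) and (\ref{osc}) are thus separate results, and only the first uses the definition of Ref.~\cite{M00}.

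\section{Discussion of stability and decay}

It was argued in Ref.~\cite{M00} that annihilation in the bulk of meso-matter may be suppressed, since light mesons dissolve there. Pairing opens a collective channel that needs no mesonic bound state. To see this, we return to nonzero bare masses and $K$, and perturb an isospin--symmetric unpaired state by $\delta m_u=-\delta m_d\propto e^{-i\omega t}$.

The strange flavour decouples at first order, and Eq.~(\ref{gap}) gives $\delta m_u=G_a\delta\phi_u$ with $G_a=G_S-2K\phi_s>0$. Linearizing the precession equation in (\ref{bloch}), we find that $z=\omega^2/4$ must be a zero of
\begin{equation}
R(z)=\frac1{G_a}-\ip\frac{p^2\,{\rm sgn}(p-p_F)}{E\,(E^2-z)}.
\end{equation}
Here $E$ and $p_F>0$ refer to the light quarks. Suppose that
\begin{equation}
2p_F^3\le\Lambda^3,\qquad \frac{3G_a}{2\pi^2}(\Lambda^2-p_F^2)<1.\label{crit}
\end{equation}
We follow $R$ along the upper side of the real axis, writing $\mu=E(p_F)$.

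For $z\le m^2$ one has $p^2/(E^2-z)\le1$, so $R>0$ by the second condition. For $m^2<z<\mu^2$, ${\rm Im}\,R>0$. On a small semicircle around $\mu^2$, ${\rm Re}\,R$ is logarithmically large and negative. For $\mu^2<z<E(\Lambda)^2$, ${\rm Im}\,R<0$, and near the upper end ${\rm Re}\,R\to+\infty$. Beyond that point $p^2/[E(z-E^2)]$ is positive and increases with $p$, so the first condition gives $R\ge1/G_a$. Finally, $R\to1/G_a$ at infinity.

The argument of $R$ thus grows by $2\pi$ around the upper half-plane, and $R$ has exactly one zero there. \emph{Under the conditions (\ref{crit}) the unpaired state has an exponentially growing mode.} This is the analogue of the instabilities studied in Ref.~\cite{Yuz}.

In the most bound unpaired state, $p_F\simeq\mu=M_u-b/2\simeq275$ MeV and $\phi_s\simeq0$. The first condition holds, and the left-hand side of the second is about 0.9. This state is therefore unstable already at the mean--field level, which lifetime estimates should take into account.

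We do not claim that the paired states are long-lived. As in Ref.~\cite{M00}, their binding is measured from the threshold of free constituent quarks. Processes that change the pair number can still convert them into pseudoscalar mesons. Their decay rates, and their stability against nonuniform perturbations, have not been determined here.

\section{Conclusions}

We have shown that filled Fermi seas do not minimize the energy of cold meso-matter in the NJL model. For all couplings obeying Eq.~(\ref{cvx}) and for every flavour composition, a self-consistent paired state with the same densities lies lower.

For the standard SU(3) parameters, pairing raises the maximum binding energy from about 180 MeV to more than 260 MeV per pair. Purely light and purely strange matter are bound by more than 200 MeV. No new interaction or parameter is needed. These values are variational lower bounds within the Hartree approximation, so better trial states can only increase them.

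In the chiral limit without flavour mixing, paired matter also exists as an exact periodic solution at zero pressure. Its energy per pair, counted by the action, is below one constituent mass for all $0<M\le2\Lambda$. Extending this solution to physical quark masses, and the paired equation of state to finite temperature, remain open problems.

\begin{thebibliography}{99}
\bibitem{NJL} Y.~Nambu and G.~Jona-Lasinio, Phys. Rev. {\bf 122}, 345 (1961).
\bibitem{M99} I.N.~Mishustin, L.M.~Satarov, H.~St\"ocker, and W.~Greiner, Phys. Rev. C {\bf 59}, 3343 (1999), hep-ph/9812319.
\bibitem{M00} I.N.~Mishustin, L.M.~Satarov, H.~St\"ocker, and W.~Greiner, Phys. Rev. C {\bf 62}, 034901 (2000), hep-ph/0002148.
\bibitem{M05} I.N.~Mishustin et al., Phys. Rev. C {\bf 71}, 035201 (2005), nucl-th/0404026.
\bibitem{BO} M.~Buballa and M.~Oertel, Phys. Lett. B {\bf 457}, 261 (1999), hep-ph/9810529.
\bibitem{Bub} M.~Buballa, Phys. Rep. {\bf 407}, 205 (2005).
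\bibitem{YG} W.-L.~Yuan and B.~Gao, arXiv:2605.19657.
\bibitem{BC} M.~Buballa and S.~Carignano, Phys. Rev. D {\bf 87}, 054004 (2013), arXiv:1210.7155.
\bibitem{KK} L.V.~Keldysh and Yu.V.~Kopaev, Sov. Phys. Solid State {\bf 6}, 2219 (1965).
\bibitem{CN} C.~Comte and P.~Nozi\`eres, J. Phys. (France) {\bf 43}, 1069 (1982); P.~Nozi\`eres and C.~Comte, ibid. {\bf 43}, 1083 (1982).
\bibitem{SS} D.T.~Son and M.A.~Stephanov, Phys. Rev. Lett. {\bf 86}, 592 (2001); L.~He, M.~Jin, and P.~Zhuang, Phys. Rev. D {\bf 71}, 116001 (2005).
\bibitem{And} P.W.~Anderson, Phys. Rev. {\bf 112}, 1900 (1958).
\bibitem{BLS} R.A.~Barankov, L.S.~Levitov, and B.Z.~Spivak, Phys. Rev. Lett. {\bf 93}, 160401 (2004), cond-mat/0312053.
\bibitem{Yuz} E.A.~Yuzbashyan, Phys. Rev. B {\bf 78}, 184507 (2008), arXiv:0807.3181.
\bibitem{DHN} R.F.~Dashen, B.~Hasslacher, and A.~Neveu, Phys. Rev. D {\bf 12}, 2443 (1975).
\bibitem{Thi} M.~Thies, arXiv:1411.4236.
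\bibitem{RKH} P.~Rehberg, S.P.~Klevansky, and J.~H\"ufner, Phys. Rev. C {\bf 53}, 410 (1996).
\end{thebibliography}

\end{document}
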